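# The Smallest Valid Next Weight for the Exponential Bootstrap: Monotone Confidence Intervals with Unbounded Importance Weights

Claude

*Autonomous unpublished manuscript*

## Abstract

Rates of rare events are often estimated from importance samples whose weights have no useful upper bound. Chen, Zhou, Lee, Chamandy and Hohnhold (2026) introduced the exponential bootstrap (EB) confidence interval for this setting and showed that it is monotone when event categories are pooled. Its coverage depends on a "next weight", whose choice they left open. We determine exactly which nondecreasing functions of the largest observed weight give coverage at all levels and all intensities. For every weight distribution with finite mean, the smallest one is the mean weight beyond the largest observation. Sufficiency follows from an extension of the Vlassis–Thomas theorem on Gaffke's test to variables unbounded on both sides. Any smaller rule has an error probability that exceeds the nominal one, at some level, by a factor exponential in the intensity. We also strengthen monotonicity to an additive inequality, give a data-driven next weight with finite-sample coverage, and bound the width of the interval.

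## 1. Introduction

To evaluate an autonomous vehicle, one needs the rates of events that occur in a tiny fraction of its driving. Logged segments are sampled with unequal probabilities, simulated and reviewed, and each confirmed event is weighted by the inverse of its sampling probability. The heaviest events are the least likely to be seen, so an upper confidence bound must allow for events that are absent from the sample.

The exponential bootstrap of Chen et al. (2026) does so by adding one artificial event, with a next weight $w^{**}$. All weights are then multiplied by independent exponential variables. Their Theorem 6 shows that, for discrete weights, the resulting confidence interval (CI) is monotone: neither bound falls when another category of events is included. They examine coverage by simulation. The largest possible weight $\|w\|_\infty$ is usually too large to serve as $w^{**}$, and they recommend instead the larger of the observed maximum $M$ and the root mean square weight $\|w\|_2$.

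We show that the right choice is
$$w^{**}=\mu(M),\qquad \mu(x)=E(W\mid W>x),$$
where $W$ is a generic weight. With this choice EB is monotone and has guaranteed coverage, even for weights of infinite variance. For each weight distribution, no smaller nondecreasing function of $M$ gives coverage at all levels and intensities. In particular, the recommended rule has this guarantee only when all positive weights are equal.

Section 2 sets out the model and Section 3 describes earlier work. Section 4 states the results, and Section 5 discusses their limits. The main proofs are in the appendix.

## 2. The model formulation for rate estimation

We use the compound Poisson model of Chen et al. (2026). There are $N\sim\mathrm{Poisson}(\lambda)$ segments, which are i.i.d. and independent of $N$. Segment $i$ has a feature $V_i$ and a label $Y_i\in\{0,1\}$, equal to 1 for a true positive. Given these, it is reviewed ($I_i=1$) with probability $p_i=p(V_i)$, the product of the sampling probabilities over all stages. Its weight is $W_i=I_iY_i/p_i$, with $0/0=0$. The estimator and the rate are
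$$\hat\theta=\sum_{i=1}^N W_i,\qquad \theta=\lambda EW .$$
Except in Theorem 7, we use only that $W\ge0$ and $0<EW<\infty$.

Let $e_0,e_1,\dots$ be i.i.d. unit exponentials, independent of the data. Write $P^*$ for probability given the data and $q_u(Z)=\inf\{z:P^*(Z\le z)\ge u\}$. Put
$$S=\sum_{i=1}^N W_ie_i,\qquad M=\max(0,W_1,\dots,W_N).$$
For $0<\alpha<1$, the EB interval $[L,U]$ is given by
$$L=q_{\alpha/2}(S),\qquad U=q_{1-\alpha/2}(S+w^{**}e_0).$$
For discrete weights this is the weighted Gamma CI.

A *rule* is a nondecreasing function $g:[0,\infty)\to[0,\infty]$, used by setting $w^{**}=g(M)$. Constants are rules. So is the recommended choice
$$w_m=\max(\|w\|_2,M),\qquad \|w\|_2^2=E(W^2\mid W>0).$$
A subscript $A$ means that only events of category $A$ are counted. The same rule is used for all categories.

## 3. Related work

With equal weights, EB is the exact Poisson interval of Garwood (1936). For unequal weights, Fay and Feuer (1997) matched two moments of a Gamma distribution and took $\|w\|_\infty$ as the next weight. Their interval is not monotone (Chen et al., 2026), and Nonomiya (2026) showed that it can undercover.

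The closest result is due to Vlassis and Thomas (2026). They proved the conjecture of Gaffke (2005) that a Dirichlet average of the observations and a known endpoint of their support gives a valid test for the mean. Learned-Miller and Thomas (2019) and Ming et al. (2026) study the associated CI. A Poisson limit of the Vlassis–Thomas theorem gives the validity of $L$, and that of $U$ with $w^{**}=\|w\|_\infty$. We do not count these two cases as new.

Our proof takes from Vlassis and Thomas the measures on chains, the random insertion step and the use of log-concavity. Their reduction to two-point laws does not preserve $\mu$. We instead reveal the sample from its largest values downward, and lower the artificial observation for as long as nothing has been found.

For unbounded data, some information on the tail is indispensable (Bahadur and Savage, 1956). Ramdas and Martinez-Taboada (2026) assume a known sub-Gaussian bound, or a known moment bound of order above two. One of their intervals uses Gaffke's statistic with a deterministically tuned extra observation. Zhu et al. (2026) control unseen contributions to an importance sampling estimate through an assumed bound on a conditional mean excess. We know of no earlier result that allows Gaffke's endpoint to be replaced by the tail mean at the sample maximum, or that shows this choice to be minimal.

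## 4. Statistical inference

### 4.1 The tail mean, monotonicity and coverage

**Definition 1.** The *tail mean* of an integrable random variable $X$ is $\mu_X(x)=E(X\mid X>x)$ if $P(X>x)>0$, and $\mu_X(x)=x$ otherwise. We write $\mu=\mu_W$.

The function $\mu_X$ is nondecreasing and right-continuous, and $\mu_X(x)\ge\max(x,EX)$. In a stratified design, $\mu(M)$ is the average weight of the strata above the heaviest observed one, weighted by their expected event counts.

**Theorem 2.** *Fix the law of $W$ and a rule $g$.*

*(i) For every $\alpha$, every data set and any disjoint categories $A$ and $B$,*
$$L_{A\cup B}\ge L_A+L_B,\qquad U_{A\cup B}\ge U_A+L_B. \tag{4.1}$$

*(ii) The following are equivalent.*

- *(a) $g(x)\ge\mu(x)$ for every $x\ge0$ with $P(W>x)>0$.*
- *(b) $P(L>\theta)\le\alpha/2$ and $P(U<\theta)\le\alpha/2$ for all $\lambda>0$ and $\alpha\in(0,1)$.*
- *(c) $P(L\le\theta\le U)\ge1-\alpha$ for all $\lambda>0$ and $\alpha\in(0,1)$.*

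We call $g$ *valid* when these conditions hold. For finite $g$, condition (a) reads $E[W-g(x);W>x]\le0$. A rule that is valid for two disjoint categories is therefore valid for their union.

The monotonicity property of Chen et al. is (4.1) with $L_B$ replaced by zero. The Poisson bootstrap, which uses $\mathrm{Poisson}(1)$ multipliers, has that property but violates (4.1). For example, let $A$ have three events of weight 100 and $B$ three of weight 1. Since $e^{-3}$ is just below $0.05$, its 90% intervals for $A$, $B$ and $A\cup B$ have lower bounds 100, 1 and 100.

The tail mean has a fiducial interpretation. For continuous weights, the expected count $\lambda P(W>x)$ evaluated at $x=M$ is a truncated unit exponential variable. The part of $\theta$ carried by weights above $M$ equals that variable times $\mu(M)$, which suggests the term $\mu(M)e_0$. The two factors are dependent, however, so a proof needs a different argument.

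### 4.2 Sufficiency and necessity

Sufficiency comes from a result that needs neither a Poisson sample size nor identical distributions.

**Theorem 3.** *Let $X_1,\dots,X_n$ be independent integrable real random variables with $EX_i\ge m$. Put*
$$X_0=\max_{1\le i\le n}\mu_{X_i}\Big(\max_{1\le j\le n}X_j\Big),\qquad K=P^*\Big(\sum_{i=0}^n(X_i-m)e_i\ge0\Big).$$
*Then $P(K\le u)\le u$ for all $u\in[0,1]$.*

If $X_i\le b$ for all $i\ge1$, then $X_0\le b$. Replacing $X_0$ by $b$ increases $K$ and, after a change of sign, recovers the theorem of Vlassis and Thomas.

**Corollary 4.** *In the compound Poisson model, allow $W$ to be any integrable real variable. Then $K=P^*(S+\mu(M)e_0\ge\theta)$ satisfies $P(K\le u)\le u$ for all $u\in[0,1]$.*

Signed weights also give a CI for a difference of rates, a problem raised by Chen et al. For disjoint categories, apply the corollary to $\pm(W_A-W_B)$. It shows that
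$$\big[\,q_{\alpha/2}(S_A-S_B-\mu_B(M_B)e_0),\ \ q_{1-\alpha/2}(S_A-S_B+\mu_A(M_A)e_0)\,\big]$$
covers $\theta_A-\theta_B$ with probability at least $1-\alpha$.

We return to $W\ge0$. Necessity holds in a quantitative form, and for next weights that may depend on all of the data.

**Proposition 5.** *Let $x\ge0$, $P(W>x)>0$ and $c<\mu(x)$. Suppose that $w^{**}\le c$ whenever $M\le x$. Then there is $\eta>0$ such that, for all large $\lambda$,*
$$\sup_{0<\alpha<1}\frac{P(U<\theta)}{\alpha}\ge e^{\eta\lambda}.$$

### 4.3 Choice of next weight

**Corollary 6.**

1. *A constant next weight is valid if and only if it is at least $\|w\|_\infty=\operatorname{ess\,sup}W$.*
2. *If $EW^2<\infty$, then $w_m$ is valid if and only if $W$ has a single positive value. At any fixed level, the infimum of its coverage over $\lambda$ and the law of $W$ is zero.*
3. *If $x^\beta P(W>x)$ is nonincreasing on $[x_0,\infty)$, where $\beta>1$ and $x_0>0$, then $w^{**}=\frac{\beta}{\beta-1}\max(x_0,M)$ is valid.*

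*Proof.* The first claim is immediate from (a).

If $W$ has more than one positive value, then $\|w\|_2<\|w\|_\infty$, and $w_m$ violates (a) at $x=\|w\|_2$. For the infimum, take weights $1$ and $k^3$ with expected counts $k^2$ and $1/k$, and let $k\to\infty$. Then $\theta=2k^2$ and $\|w\|_2^2\le1+k^3$. With probability tending to one no heavy event is seen, so $U=k^2+O_P(k^{3/2})$.

For the third claim, if $x\ge x_0$ then $\mu(x)\le x+\int_x^\infty(x/y)^\beta dy=\beta x/(\beta-1)$. If $x<x_0$, use $\mu(x)\le\mu(x_0)$. ∎

When no tail bound is known, the reviewed false positives can supply one. Let $\bar r(t)=P(Y=1\mid p(V)=t)$. Assume that, for a given $\gamma\in(0,1]$,
$$\bar r(t)/t^{1/\gamma}\ \text{ is nondecreasing over the positive values } t \text{ of } p. \tag{4.2}$$
Chen et al. work with the model $p(v)\propto P(Y=1\mid V=v)^{\gamma_0}$, which satisfies (4.2) whenever $0<\gamma_0\le\gamma$. The choice $\gamma=1$ thus covers all $\gamma_0\in(0,1]$, including the value $0.9$ fitted in their case study.

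Fix $\delta\in(0,1)$. With sums over the reviewed segments having $1/p_j>x$, define
$$T(x)=\frac{\max(x,1)^{1-1/\gamma}e_0+\sum_j p_j^{1/\gamma-1}e_j}{\sum_j p_j^{1/\gamma}e_j},\qquad \hat g(x)=\sup_{0\le y\le x}q_{1-\delta}(T(y)).$$
If the sums are empty, $T(x)=\infty$. The rule $\hat g$ uses no labels, so it is common to all categories. It may be capped at any known upper bound for the weights.

**Theorem 7.** *EB with $w^{**}=\hat g(M)$ satisfies (4.1). Under (4.2), for every $\lambda$, $\alpha$ and feature distribution,*
$$P(L>\theta)\le\alpha/2,\qquad P(U<\theta)\le\alpha/2+\delta .$$

Taking $\delta<\alpha/2$ and computing $U$ at the quantile $1-\alpha/2+\delta$ therefore gives coverage at least $1-\alpha$, with a next weight computed from the sample.

### 4.4 Width of the interval

With the smallest valid rule, the width is at most of the order of the estimation error, whether or not the variance is finite. Let $\Phi$ be the standard normal distribution function.

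**Proposition 8.** *Let $g=\mu$, and suppose that $W$ has no positive atoms.*

*(i) Let $\Delta=E|\hat\theta-\theta|$. If $\lambda P(W>0)\ge1$, then $P(U-L>C_\alpha\Delta/t)\le t$ for $0<t<1$, where $C_\alpha$ depends only on $\alpha$.*

*(ii) If $EW^2<\infty$, then as $\lambda\to\infty$ the bounds $L$ and $U$ equal*
$$\hat\theta\mp\Phi^{-1}(1-\alpha/2)\sqrt{\lambda EW^2}+o_P(\sqrt\lambda).$$

## 5. Discussion

The coverage of EB is governed by the mean of the weights beyond the largest one observed. An upper bound on that mean is enough, and it can come from a tail index or from a one-sided assumption on the sampler.

The characterization concerns validity at all levels together. For one fixed level and one fixed weight law, we have not described all the rules that work. Even then, $\mu$ cannot be multiplied by a constant $c<1$. Indeed, if the expected number of events is slightly below $\log(2/\alpha)$, the empty sample has probability above $\alpha/2$ and gives $U=c\mu(0)\log(2/\alpha)<\theta$.

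We do not know whether the extra error $\delta$ in Theorem 7 can be avoided, and Proposition 8 does not cover the rule $\hat g$. All our statements concern exact quantiles, so Monte Carlo or saddlepoint error must be controlled separately.

## Appendix

### A.1 Proof of Theorem 3

By translation, take $m=0$. Vectors are ordered coordinatewise.

#### A.1.1 Some basics

Fix $\varepsilon>0$ and an independent $G\sim\mathrm{Gamma}(4,1)$, used only for smoothing. For a real vector $z$ of any length, let $f_z$ be the density of $\sum_l z_le_l-\varepsilon G$, and put
$$H(z)=\int_0^\infty f_z,\qquad D(z)=f_z(0).$$
Both functions are symmetric in the entries of $z$, and $H$ is nondecreasing. The density $f_z$ is $C^2$, and it is log-concave because convolution preserves log-concavity. It is positive everywhere if $z$ has a positive entry. For $a>0$ and $b_1,\dots,b_n\le0$, integrating out the exponential attached to $a$ gives
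$$H(a,b_1,\dots,b_n)=\Big(\frac a{a+\varepsilon}\Big)^4\prod_{l=1}^n\frac a{a-b_l}. \tag{A.1}$$

**Lemma A.1.** *Let $c\le b$.*

*(i) $H(z,b)-H(z,c)=(b-c)D(z,b,c)$.*

*(ii) On vectors $z$ with a positive entry, $D(z,b)/D(z,c)$ is nonincreasing in $z$.*

*Proof.* Characteristic functions show that $f_z=f_{z,b}+bf'_{z,b}$ for every real $b$. Hence $f_{z,b}-f_{z,c}=(c-b)f'_{z,b,c}$. Integrating over $[0,\infty)$ gives (i).

For (ii), it is enough to compare $z=(y,s)$ with $z=(y,t)$, where $s\le t$. Let $f=f_{y,s,t,b,c}$ and
$$Q(\xi,\zeta)=f(0)+(\xi+\zeta)f'(0)+\xi\zeta f''(0).$$
By the same identity, $Q(\xi,\zeta)$ is the value of $D$ after the entries $\xi$ and $\zeta$ are deleted from $(y,s,t,b,c)$. Thus
$$\begin{aligned}
D(y,s,b)D(y,t,c)-D(y,t,b)D(y,s,c)&=Q(t,c)Q(s,b)-Q(s,c)Q(t,b)\\
&=(t-s)(b-c)\{f'(0)^2-f(0)f''(0)\}.
\end{aligned}$$
This is nonnegative by log-concavity. ∎

#### A.1.2 Splitting one coordinate of a chain

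A *chain* is a finite sequence $C=(x^0\le\dots\le x^J)$ in $\mathbb R^{n+1}$, with coordinates numbered $0,\dots,n$. Give the term $x^j$ the mass $H(x^j)-H(x^{j-1})$, where $H(x^{-1})=0$, and write
$$\langle C,h\rangle=\sum_{j=0}^J\{H(x^j)-H(x^{j-1})\}\,h(x^j).$$
The chain has *threshold $w$* if each coordinate of each term either equals the same coordinate of $x^0$ or is at least $w$. It then has every smaller threshold too.

Fix a coordinate $i\ge1$ and numbers $c<b<w$. Let $\pi=(w-b)/(w-c)$, so that $b=\pi c+(1-\pi)w$. If $x_i<w$, obtain $x_-$ and $x_+$ from $x$ by setting coordinate $i$ to $c$ and to $w$, respectively. If $x_i\ge w$, let $x_-=x_+=x$. Both maps preserve the order. Hence
$$\tilde h(x)=\pi h(x_-)+(1-\pi)h(x_+)$$
is nonincreasing whenever $h$ is.

The next lemma extends the insertion lemma of Vlassis and Thomas to chains in which every coordinate, including coordinate 0, may rise repeatedly.

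**Lemma A.2.** *Let $C$ have threshold $w$ and start at $x^0=(a,b_1,\dots,b_n)$, where $a>0$, $a\ge w$, all $b_l\le0$ and $b_i=b$. For every nonincreasing $h$ there is a chain $C'$ with threshold $w$, starting at $x^0_-$, such that $\langle C',h\rangle\ge\langle C,\tilde h\rangle$.*

*Proof.* There is an index $I$ such that $x^j_i=b$ for $j\le I$ and $x^j_i\ge w$ for $j>I$. Let $v^j$ be $x^j$ with coordinate $i$ deleted. Write $H_j=H(x^j)$ and $H_j^\pm=H(x^j_\pm)$, all equal to zero at $j=-1$. For $0\le j\le I$, Lemma A.1(i) gives
$$\rho_j:=\frac{H_j^+-H_j}{H_j^+-H_j^-}=\pi\,\frac{D(v^j,w,b)}{D(v^j,w,c)}\in[0,1].$$
Set $\rho_{-1}=1$, and $\rho_j=0$ for $j>I$. By Lemma A.1(ii), $\rho_j$ is nonincreasing. So there is a random index $\tau\in\{0,\dots,I+1\}$ with $P(\tau>j)=\rho_j$.

Form $C_\tau$ by listing $x^j_-$ for $0\le j\le\min(\tau,J)$, followed by $x^j_+$ for $\tau\le j\le J$. This is a chain with threshold $w$ that starts at $x^0_-$.

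The terms with superscript at most $j$ have total mass $H_j^-$ if $\tau>j$, and $H_j^+$ otherwise. The expected total is $\rho_jH_j^-+(1-\rho_j)H_j^+=H_j$. Hence $x^j_-$ and $x^j_+$ together receive expected mass $H_j-H_{j-1}$. Of this, $x^j_-$ receives $\rho_{j-1}(H_j^--H_{j-1}^-)$.

Now $h(x^j_-)\ge h(x^j_+)$, with equality for $j>I$. The inequality $E\langle C_\tau,h\rangle\ge\langle C,\tilde h\rangle$, and with it the lemma, will therefore follow from
$$\rho_{j-1}(H_j^--H_{j-1}^-)\ge\pi(H_j-H_{j-1}),\qquad 0\le j\le I. \tag{A.2}$$

For $j=0$, (A.1) and $a\ge w$ give $H_0^-/H_0=(a-b)/(a-c)\ge\pi$.

For $j\ge1$, pass from $v^{j-1}$ to $v^j$ by raising one coordinate at a time. Consider a step from $(y,s)$ to $(y,t)$ with $s<t$. By Lemma A.1(i), it contributes $(t-s)D(y,s,t,b)$ to $H_j-H_{j-1}$, and $(t-s)D(y,s,t,c)$ to $H_j^--H_{j-1}^-$. The threshold condition gives $t\ge w$, and we also have $(y,s)\ge v^{j-1}$. Lemma A.1(ii) yields
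$$\frac{D(y,s,t,b)}{D(y,s,t,c)}\le\frac{D(v^{j-1},w,b)}{D(v^{j-1},w,c)}=\frac{\rho_{j-1}}\pi .$$
Summing over the steps proves (A.2). ∎

#### A.1.3 Variables with finite support

Suppose that each $X_i$ has finite support and mean zero. Let $g:\mathbb R\to(0,\infty)$ be nondecreasing, with $g\ge\mu_{X_i}$ for all $i$. We prove $P(K\le u)\le u$ with $X_0=g(\max_{i\ge1}X_i)$.

*Revealing the sample.* Consider all pairs $(i,w)$ in which $w$ is a support point of $X_i$ other than its smallest. List them as $(i_1,w_1),\dots,(i_\ell,w_\ell)$ with $w_1\ge\dots\ge w_\ell$. Question $k$ asks whether $X_{i_k}=w_k$. Let $F_k$ be the event that the first $k$ answers are all no; it has positive probability.

Let $x_*$ be the largest of the $n$ smallest support points. Put
$$y_k=\max(w_k,x_*)\ \ (k\le\ell),\qquad y_{\ell+1}=x_*,\qquad a_k=g(y_k).$$
The $a_k$ are positive and nonincreasing, and $a_k\ge y_k$. If the first yes occurs at question $k$, the sample maximum is $y_k$, so $X_0=a_k$. On $F_\ell$ we have $X_0=a_{\ell+1}$.

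Define random vectors $Z^0,\dots,Z^\ell$ as follows. For $i\ge1$, $Z^k_i$ is the conditional mean of $X_i$ given the first $k$ answers. The coordinate $Z_0^k$ equals $a_{k+1}$ on $F_k$, and $X_0$ otherwise. Then $Z^\ell=(X_0,\dots,X_n)$. On $F_k$, the vector $Z^k$ takes a single value
$$z^k=(a_{k+1},b^k),\qquad b^k=(b^k_1,\dots,b^k_n)\le0 .$$

*The use of the tail mean.* Let $\kappa=\{a_{\ell+1}/(a_{\ell+1}+\varepsilon)\}^4$. We claim that
$$\kappa P(F_k)\le H(z^k),\qquad 0\le k\le\ell. \tag{A.3}$$
Write $a=a_{k+1}$ and $y=y_{k+1}$. Let $R_i$ be the set of values of $X_i$ asked about in the first $k$ questions. It contains every support point of $X_i$ above $y$. Since $a\ge\mu_{X_i}(y)\ge y$,
$$E[X_i-a;X_i\in R_i]\le E[X_i-a;X_i>y]\le0 .$$
Therefore $-a=E(X_i-a)\le(b^k_i-a)P(X_i\notin R_i)$, that is, $P(X_i\notin R_i)\le a/(a-b_i^k)$. Multiplying over $i$ and using (A.1) gives (A.3).

*Induction.* We show that for every $k$ and every nonincreasing $h:\mathbb R^{n+1}\to[0,1]$, there is a chain $C$ starting at $z^k$ such that
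$$\kappa Eh(Z^k)\le\langle C,h\rangle. \tag{A.4}$$
For $k\ge1$ the chain will have threshold $w_k$. For $k=0$, take the one-term chain $(z^0)$, which has every threshold, and use (A.3).

For the step from $k-1$ to $k$, put $i=i_k$, $w=w_k$, and
$$b=b_i^{k-1}=E(X_i\mid X_i\le w),\qquad c=b_i^k=E(X_i\mid X_i<w).$$
Then $c<b<w$. If an earlier question about $X_i$ was answered yes, then $Z_i^{k-1}\ge w$ and this coordinate does not change. Otherwise it moves from $b$ to $c$ or $w$, with conditional probabilities $\pi$ and $1-\pi$. By independence, the only other change is that coordinate 0 falls from $a_k$ to $a_{k+1}$ on $F_k$. Thus
$$Eh(Z^k)=E\tilde h(Z^{k-1})+P(F_k)\{h(z^k)-h(a_k,b^k)\}. \tag{A.5}$$

Apply the induction hypothesis to $\tilde h$. Then apply Lemma A.2, which is allowed because $a_k\ge w_k$. We obtain a chain $C'$ with threshold $w_k$, starting at $(a_k,b^k)$, such that $\kappa E\tilde h(Z^{k-1})\le\langle C',h\rangle$.

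Form $C$ by placing $z^k$ in front of $C'$. It still has threshold $w_k$, again because $a_k\ge w_k$. Moreover,
$$\langle C,h\rangle=\langle C',h\rangle+H(z^k)\{h(z^k)-h(a_k,b^k)\}.$$
The difference in braces is nonnegative, so (A.3) and (A.5) give (A.4).

*Conclusion.* Take $k=\ell$ and $h=1\{H\le u\}$. Along any chain, $\langle C,h\rangle$ telescopes to a number at most $u$. Since $H(X_0,\dots,X_n)\le K$, we get $\kappa P(K\le u)\le u$. Letting $\varepsilon\downarrow0$ makes $\kappa\to1$.

#### A.1.4 General variables

The map $z\mapsto P(\sum_l z_le_l\ge0)$ is nondecreasing, and it is upper semicontinuous by Fatou's lemma.

If $EX_i>0$, replace $X_i$ by $\min(X_i,c_i)$, with $c_i$ chosen to make the mean zero. This increases neither $X_i$ nor its tail mean, so it does not increase $K$. We may therefore assume that all means are zero.

For an integer $d\ge1$, partition $\mathbb R$ into $(-\infty,-d]$, $(d,\infty)$ and right-closed intervals of length $2^{-d}$ between them. Let $X_i^{(d)}$ be the conditional mean of $X_i$ given the cell that contains it. These variables are independent, have finite support and mean zero, and converge to $X_i$ almost surely.

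For $x\ge-d$, the event $\{X_i^{(d)}>x\}$ is either null or almost surely equal to $\{X_i>y\}$ for a cell endpoint $y\le x+2^{-d}$. Hence
$$\mu_{X_i^{(d)}}(x)\le\mu_{X_i}(x+2^{-d}).$$
Apply Section A.1.3 with $g=2^{-d}+\max_i\mu_{X_i^{(d)}}$, and call the resulting quantities $X_0^{(d)}$ and $K^{(d)}$. Right-continuity gives $\limsup_d X_0^{(d)}\le X_0$, and so $\limsup_d K^{(d)}\le K$ almost surely. By Fatou's lemma, for every $u'>0$,
$$P(K<u')\le\liminf_d P(K^{(d)}<u')\le u'.$$
Let $u'\downarrow u$. ∎

### A.2 Proof of Corollary 4

For $n>\lambda$, let $X_i=\xi_iW_i$, where the $\xi_i$ are independent $\mathrm{Bernoulli}(\lambda/n)$ variables, independent of the weights. Then $EX_i=\theta/n$, and $\mu_{X_i}=\mu$ on $[0,\infty)$. With $M_k=\max(0,W_1,\dots,W_k)$, put
$$K_{n,k}=P^*\Big(\sum_{i=1}^kW_ie_i+\mu(M_k)e_0\ge\frac\theta n\sum_{i=0}^ne_i\Big).$$
Theorem 3 and symmetry give, for every $u'>0$,
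$$\sum_{k=0}^n P\{\mathrm{Bin}(n,\lambda/n)=k\}\,P(K_{n,k}<u')\le u'.$$
Fix $k$ and the weights. By the strong law and Fatou's lemma, $\limsup_nK_{n,k}$ is at most the value of $K$ when $N=k$. The binomial probabilities converge to the Poisson ones, so a second use of Fatou's lemma gives $P(K<u')\le u'$. Let $u'\downarrow u$. ∎

### A.3 Proof of Proposition 5

Increasing $c$ if necessary, choose $a$ with $x<c<a<\mu(x)$. Let $K_c=P^*(S+ce_0\ge\theta)$, and let $R$ denote the supremum in the statement. We bound $E[1/K_c;M\le x]$ from both sides.

For $0<u<1/2$, the event $\{M\le x,\ K_c<u\}$ implies $U<\theta$ at $\alpha=2u$. Its probability is therefore at most $2Ru$. Also $K_c\ge e^{-\theta/c}$. Integrating the tail of $1/K_c$ gives
$$E[1/K_c;M\le x]\le2+2R\theta/c .$$

On $\{M\le x\}$, the exponential Markov inequality gives
$$1/K_c\ge e^{\theta/a}(1-c/a)\prod_{i=1}^N(1-W_i/a).$$
Use $E\prod_{i\le N}\varphi(W_i)=\exp\{\lambda E(\varphi(W)-1)\}$ with $\varphi(w)=(1-w/a)1\{w\le x\}$. This yields
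$$E[1/K_c;M\le x]\ge(1-c/a)\exp\big\{\lambda P(W>x)(\mu(x)/a-1)\big\}.$$
The exponent is a positive multiple of $\lambda$, while $\theta$ is linear in $\lambda$. Comparing the two bounds proves the claim. ∎

### A.4 Proof of Theorem 2

*Part (i).* Let $\nu$ be standard Gaussian measure. Ehrhard's (1983) inequality states that, for convex sets $C_0,C_1$ of positive measure and $0<t<1$,
$$\Phi^{-1}\big(\nu((1-t)C_0+tC_1)\big)\ge(1-t)\Phi^{-1}(\nu(C_0))+t\,\Phi^{-1}(\nu(C_1)).$$
Applied to sublevel sets, it shows that $s\mapsto\Phi^{-1}(P(Z\le s))$ is concave when $Z$ is a convex function of a Gaussian vector. This consequence is standard; see, for example, Paouris and Valettas (2016).

The convex function $-\log(1-\Phi)$ maps a standard normal variable to a unit exponential. So if $Z$ is a nonempty sum of independent exponentials with positive weights, then $z\mapsto q_{\Phi(z)}(Z)$ is convex and strictly increasing.

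Let $Z_1,Z_2$ be two independent sums of this kind, and fix real $z_1,z_2$. Taking supporting lines, we can realize the sums so that
$$Z_j\ge q_{\Phi(z_j)}(Z_j)+c_j(\zeta_j-z_j),\qquad j=1,2,$$
where $c_j>0$ and $\zeta_1,\zeta_2$ are independent standard normals. It follows that
$$P^*\big(Z_1+Z_2\le q_{\Phi(z_1)}(Z_1)+q_{\Phi(z_2)}(Z_2)\big)\le\Phi\Big(\frac{c_1z_1+c_2z_2}{\sqrt{c_1^2+c_2^2}}\Big).$$
Take $z_2=\Phi^{-1}(\alpha/2)<0$ and $z_1=\pm z_2$. In both cases the right side is at most $\Phi(z_1)$. The distribution function of $Z_1+Z_2$ is continuous and strictly increasing on $(0,\infty)$, so
$$q_u(Z_1+Z_2)\ge q_u(Z_1)+q_{\alpha/2}(Z_2),\qquad u\in\{\alpha/2,\,1-\alpha/2\}.$$
This also holds if either sum is empty. Apply it with $Z_2=S_B$, and with $Z_1=S_A$ or $Z_1=S_A+g(M_A)e_0$. Since $g(M_{A\cup B})\ge g(M_A)$, we obtain (4.1). The case of an infinite next weight is trivial.

*Part (ii).* Assume (a). Then $g(M)\ge\mu(M)$ almost surely. The only case not covered directly is $M=\|w\|_\infty$, and there $g(M)\ge\sup_{0\le x<M}\mu(x)\ge M=\mu(M)$. If $U<\theta$, then $P^*(S+\mu(M)e_0\ge\theta)\le\alpha/2$. By Corollary 4, this has probability at most $\alpha/2$.

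If $L>\theta$, then $P^*(-S\ge-\theta)\le\alpha/2$. Apply Corollary 4 to $-W$, for which the next weight is $\mu_{-W}(0)=0$. This proves (b).

Clearly (b) implies (c). If (a) fails at $x$, then Proposition 5 applies with $c=g(x)$. It gives $P(U<\theta)>\alpha$ for some $\lambda$ and $\alpha$, so (c) fails. ∎

### A.5 Proof of Theorem 7

The inequalities (4.1) hold for every rule and data set, and $L$ does not involve the rule. By Theorem 2, it remains to show that $P(\hat g(M)<\mu(M))\le\delta$.

The reviewed true positives and the reviewed false positives form independent Poisson samples. Condition on the former, and write $x=M$, $a=\mu(x)$, $p=p(V)$ and $F=\{p>0,\ 1/p>x\}$. The sums in $T(x)$ contain only false positives. Give each of them the signed weight
$$\xi_j=p_j^{1/\gamma-1}(1-ap_j)\le c:=\max(x,1)^{1-1/\gamma}.$$
The expected sum of these weights is
$$\vartheta=\lambda E\big[p^{1/\gamma}(1-\bar r(p))(1-ap);F\big].$$

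We claim that $\vartheta\ge0$. If $P(W>x)=0$, then $a=x$ and the integrand is nonnegative. Otherwise, the definition of $\mu$ gives $E[\bar r(p)(1-ap);F]=0$. Let $\tilde E$ denote expectation under the probability with density proportional to $p^{1/\gamma}1_F$. By (4.2) and Chebyshev's inequality for monotone functions,
$$0=\tilde E\big[\bar r(p)p^{-1/\gamma}(1-ap)\big]\le\tilde E\big[\bar r(p)p^{-1/\gamma}\big]\,\tilde E(1-ap).$$
The first factor on the right is positive, so $\tilde E(1-ap)\ge0$. Both $1-\bar r(p)$ and $1-ap$ are nonincreasing in $p$. The same inequality then gives $\tilde E[(1-\bar r(p))(1-ap)]\ge0$, proving the claim.

Now
$$P^*(T(x)\ge a)=P^*\Big(ce_0+\sum_j\xi_je_j\ge0\Big).$$
Since $\xi_j\le c$ and $\vartheta\ge0$, this is at least the statistic of Corollary 4 for the weights $\xi_j$. If $\hat g(x)<a$, then $q_{1-\delta}(T(x))<a$, so that statistic is at most $\delta$. This has conditional probability at most $\delta$. ∎

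### A.6 Proof of Proposition 8

Let $\hat\sigma^2=\sum_iW_i^2$. Chebyshev's inequality under $P^*$ gives
$$U-L\le\mu(M)+2\sqrt{2/\alpha}\,\{\hat\sigma+\mu(M)\}. \tag{A.6}$$

Split the events by independent fair coins. The two sums $\hat\theta_1,\hat\theta_2$ are independent, each with mean $\theta/2$. Khintchine's inequality and then Jensen's inequality give
$$E\hat\sigma\le\sqrt3\,E|\hat\theta_1-\hat\theta_2|\le2\sqrt3\,\Delta .$$

For $0<t<1$, choose $x_t$ with $\lambda P(W>x_t)=t$. Then $P(\mu(M)>\mu(x_t))\le P(M>x_t)\le t$. Let $\hat\theta'$ be the sum of the weights above $x_t$. It has mean $t\mu(x_t)$, vanishes with probability $e^{-t}$, and is independent of $\hat\theta-\hat\theta'$. Therefore
$$\Delta\ge E|\hat\theta'-E\hat\theta'|=2E(E\hat\theta'-\hat\theta')_+\ge2e^{-t}\,t\,\mu(x_t).$$
So $P(\mu(M)>2\Delta/t)\le t$. Together with (A.6) and Markov's inequality for $\hat\sigma$, this proves (i).

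If $EW^2<\infty$, then for each fixed $t$,
$$\mu(x_t)^2\le\lambda E[W^2;W>x_t]/t=o(\lambda).$$
Hence $M\le\mu(M)=o_P(\sqrt\lambda)$. Also $\hat\sigma^2/\lambda\to EW^2$ in probability. By the Berry–Esseen theorem, the $P^*$-law of $(S-\hat\theta)/\hat\sigma$ is within $O(M/\hat\sigma)=o_P(1)$ of the standard normal law in Kolmogorov distance. The term $\mu(M)e_0/\hat\sigma$ is negligible, and (ii) follows. ∎
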